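\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\alph{enumii})}}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\KK}{\mathbb K}
\newcommand{\ov}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
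\newcommand{\G}{\mathrm G}
\newcommand{\foc}{\mathrm{foc}}

\begin{document}

\title[Reduced fusion systems on $p$-groups of maximal class]{Reduced fusion systems on $p$-groups of maximal class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grazian and Parker have described the reduced saturated fusion systems on $p$-groups $S$ of maximal class and order at least $p^4$. We give a much shorter proof of their theorem. The main step is to show that no essential subgroup is properly contained in the maximal subgroup $\gamma_1(S)$. We do this by comparing two sets of eigenvalues of one automorphism of $S$: quadratic action allows only three values, whereas along the lower central series the values form a geometric progression. Our determination of the essential subgroups holds for every saturated fusion system on $S$, and uses no induction on fusion systems, no pushing-up theorem, no computer and no part of the classification of the finite simple groups. As in the original proof, the final lists for abelian or extraspecial $\gamma_1(S)$ come from earlier work.
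\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a prime $p$. A \emph{saturated fusion system} $\F$ on a finite $p$-group $S$ is a category modelled on the category $\F_S(G)$ of conjugation maps between the subgroups of a Sylow $p$-subgroup $S$ of a finite group $G$. It is \emph{exotic} if it does not come from any such $G$, and \emph{reduced} if $O_p(\F)=1$ and $\F=O^p(\F)=O^{p'}(\F)$. By the Alperin--Goldschmidt Theorem, $\F$ is generated by the $\F$-automorphisms of $S$ and of the \emph{$\F$-essential} subgroups. We write $\E_\F$ for the set of these subgroups.

A group of order $p^n$ has \emph{maximal class} when its nilpotency class is $n-1$. Our purpose is to give a short proof of the theorem of Grazian and Parker \cite{GP} which describes the reduced fusion systems on these groups.

\subsection{Historical context}
The theory of maximal class $p$-groups begins with Blackburn \cite{Bl}. Fusion systems on the extraspecial groups of order $p^3$ were determined by Ruiz and Viruel \cite{RV}, and those on maximal class $3$-groups of rank $2$ by D\'iaz, Ruiz and Viruel \cite{DRV} and Parker and Semeraro \cite{PS3}. Craven, Oliver, Ruiz and Semeraro \cite{Ol,COS,OR} treated $p$-groups with an abelian subgroup of index $p$. Parker and Semeraro \cite{PS} treated the Sylow $p$-subgroups of $\G_2(p)$, and Moragues Moncho \cite{MM} treated $p$-groups with an extraspecial subgroup of index $p$.

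For $p\ge5$ there is no list of maximal class groups to inspect. Grazian \cite{Gr} studied the smallest essential subgroups, which she named pearls, and Grazian and Parker \cite{GP} then settled the general case. Their results have since been applied to the sharpness conjecture \cite{PB}. We know of no other proof of their theorem.

\subsection{The main theorems}
Let $S$ have maximal class and order at least $p^4$. For $i\geq 2$ let $\gamma_i(S)$ be the $i$th term of the lower central series, and put $\gamma_1(S)=C_S(\gamma_2(S)/\gamma_4(S))$. Both $\gamma_1(S)$ and $C_S(Z_2(S))$ are maximal subgroups of $S$, and $S$ is \emph{exceptional} when they differ.

\begin{definition}
An \emph{$\F$-pearl} is an $\F$-essential subgroup which is elementary abelian of order $p^2$, extraspecial of order $p^3$ and exponent $p$, or quaternion of order $8$. The set of $\F$-pearls is $\Pp(\F)$, and $\Pp_a(\F)$ consists of the abelian ones.
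\end{definition}

For $p\ge 11$, let $S(p)$ be the unique maximal class group which is a split extension of an extraspecial group of order $p^{p-2}$ and exponent $p$ by a group of order $p$ \cite[Proposition 8.1]{MM}. The main result is \cite[Theorem A]{GP}.

\begin{mainthm}\label{A}
Let $\F$ be a reduced saturated fusion system on a maximal class $p$-group $S$ of order at least $p^4$. Then one of the following holds.
\begin{enumerate}
\item $S$ is not exceptional, $\gamma_1(S)$ is non-abelian, $\E_\F=\Pp_a(\F)$, and $\F$ is simple and exotic.
\item $S$ is exceptional, $\gamma_1(S)$ is extraspecial, and either
\begin{enumerate}
\item $p\ge5$ and $\F=\F_S(\G_2(p))$;
\item $p=5$, $S$ is isomorphic to a Sylow $5$-subgroup of $\G_2(5)$, and $\F$ is the fusion system of $\mathrm{Ly}$, $\mathrm{HN}$ or $\mathrm B$;
\item $p=7$, $S$ is isomorphic to a Sylow $7$-subgroup of $\G_2(7)$, and $\F$ is the fusion system of the Monster or one of $20$ exotic systems; or
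\item $p\ge11$, $S\cong S(p)$ and $\Pp(\F)=\Pp_a(\F)\ne\emptyset$. Here, if $\gamma_1(S)\in\E_\F$, then $\Out_\F(S)\cong\GF(p)^\times\times\GF(p)^\times$, and $O^{p'}(\Out_\F(\gamma_1(S)))\cong\SL_2(p)$ acts irreducibly on the $(p-3)$-dimensional space $\gamma_1(S)/Z(\gamma_1(S))$.
\end{enumerate}
\item $\gamma_1(S)$ is abelian, $\emptyset\neq\Pp(\F)\subseteq\E_\F\subseteq\Pp(\F)\cup\{\gamma_1(S)\}$, and $\F$ is one of the known systems of Theorem~\ref{abelian}.
\end{enumerate}
\end{mainthm}

In (ii)(d), \cite{GP} has $\Out_\F(\gamma_2(S))$, a misprint for $\Out_\F(\gamma_1(S))$. In (iii), \cite{GP} refers to tables extracted from \cite{Ol,COS,OR}; we refer to those papers directly. Most of the work goes into the next result, which is \cite[Theorem D]{GP}.

\begin{mainthm}\label{B}
Let $\F$ be any saturated fusion system on a maximal class $p$-group $S$ of order at least $p^4$. Then $\E_\F\subseteq\Pp(\F)\cup\{\gamma_1(S),C_S(Z_2(S))\}$. If $S$ is exceptional, then every $\F$-pearl is abelian.
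\end{mainthm}

The finer descriptions of non-reduced systems in \cite[Theorems B and C]{GP} are not needed for Theorem~\ref{A}, and we do not reprove them.

\subsection{An overview of the paper}
In \cite[Sections 6--11]{GP}, Theorem~\ref{B} is proved by analysing a minimal counterexample. That analysis uses pruning, the Model Theorem, the Local $C(G,T)$ Theorem, and the lists of quadratic pairs and of groups with a strongly $p$-embedded subgroup. We work instead with a single essential subgroup $E<\gamma_1(S)$. Some element of $N_S(E)\setminus E$ acts quadratically on a suitable section $V$ of $E$. Dickson's Theorem then gives an automorphism of $S$ with only three eigenvalues on $V$, and these force $V$ to be normal in a quotient of $S$, which is impossible. The case $E=\gamma_2(S)$ escapes this argument, and we exclude it by deforming a representation. All this is done in Section~\ref{s:locate}.

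The second simplification concerns Theorem~\ref{A}(i). In \cite[Section 13]{GP} this is obtained by constructing a subsystem to which the classification in \cite{COS} applies, and then studying exterior squares of modules for $\mathrm{Sym}(p)$ and $\PGL_2(p)$. In Section~\ref{s:nonexc} we use an alternating form and a trace. The prime $3$ needs no separate classification. The classification of the finite simple groups enters only in Lemma~\ref{exotic} and through the two earlier theorems quoted in Section~\ref{s:final}.

Sections~\ref{s:groups} to~\ref{s:Qess} are preparatory. No result of \cite{GP} is assumed, but several ideas are borrowed. The eigenvalue formulae of Lemma~\ref{weights} appear in \cite{Ju,Gr,GP}. Lemma~\ref{juhasz} is a module version of \cite[Theorem 6.2]{Ju}, which \cite{GP} also uses to produce quadratic action. The facts about pearls are due to Grazian \cite{Gr}. The other conclusions of Sections~\ref{s:outside} and~\ref{s:Qess}, the use there of Feit's Theorem and of the fixed points of a torus, and the check of simple groups in Lemma~\ref{exotic} follow \cite{GP}.

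\subsection{Non-standard notation}
Maps act on the right. We fix a generator $\lambda$ of $\GF(p)^\times$ and an algebraic closure $\KK$ of $\GF(p)$. For a maximal class group $S$ of order $p^n$ we abbreviate
\[\gamma_i=\gamma_i(S),\qquad Z_i=Z_i(S),\qquad Q=\gamma_1(S),\qquad R=C_S(Z_2).\]
Thus $Z_i=\gamma_{n-i}$ for $i\le n-2$. We put $\Omega=\Omega(S)=Q$ if $n\le p+1$, and $\Omega=\gamma_{n-p+1}$ otherwise.

\section{General group theoretical results}\label{s:groups}

The first lemma is a variation on the classical analysis of two quadratic elements; see \cite[Theorem 3.8.1]{Gor} and \cite{Gl}.

\begin{lemma}\label{dickson}
Suppose that $p\ge5$, $X$ is a finite group generated by $p$-elements $g$ and $h$, and $V$ is a $\GF(p)X$-module with $[V,g,g]=[V,h,h]=0$. Then there is a $p'$-element $t\in X$ which normalizes a Sylow $p$-subgroup of $X$ containing $g$ and has the following properties.
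\begin{enumerate}
\item The eigenvalues of $t$ on $V$ lie in $\{1,\lambda,\lambda^{-1}\}$, and $\lambda$ and $\lambda^{-1}$ occur equally often.
\item No $\lambda^{-1}$-eigenvector of $t$ is fixed by $g$.
\item $O^p(X)$ centralizes $C_V(t)$.
\item If $g$ acts as a transvection and $[V,t]\ne0$, then $t$ acts as $\lambda$ on $[V,g]$, as $1$ on $C_V(g)/[V,g]$ and as $\lambda^{-1}$ on $V/C_V(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endomorphisms $u=g-1$ and $v=h-1$ have square zero, so they commute with $\theta=uv+vu$. Hence $V=V_0\oplus V_1$ as an $X$-module, with $\theta$ nilpotent on $V_0$ and invertible on $V_1$. On a composition factor $Y$ of $V\otimes\KK$, $\theta$ is a scalar $\mu$. Take $0\ne y\in Y$ with $yu=0$. Then $(yv)u=\mu y$ and $(yv)v=0$, so $y$ and $yv$ span $Y$. If $\mu=0$, then $Y$ is trivial; thus $O^p(X)$ centralizes $V_0$. If $\mu\ne0$, then $\dim Y=2$ and $X$ induces $\SL_2(\GF(p)(\mu))$ on $Y$, by Dickson's Theorem \cite[Theorem 2.8.4]{Gor}.

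Let $\ov X$ be the group induced by $X$ on the direct sum of the $2$-dimensional factors. It is a subdirect product of groups $\SL_2(q)$, so modulo a central $2$-subgroup it is a direct product of simple groups. As it is generated by $p$-elements, it is perfect. Therefore $\ov X$ is a central product of groups $L_j\cong\SL_2(q_j)$, and each factor $Y$ is a Galois twist of the natural module for one $L_j$ and is trivial for the others. Write $\ov g=\prod g_j$ with $g_j\in L_j$ of order $p$. Choose $t_j\in L_j$ acting as $\lambda$ on the line fixed by $g_j$. Then $\ov t=\prod t_j$ is a $p'$-element which normalizes a Sylow $p$-subgroup containing $\ov g$. By the Frattini Argument it lifts to a $p'$-element $t$ normalizing a Sylow $p$-subgroup of $X$ which contains $g$.

On each $2$-dimensional factor, $t$ acts as $\lambda$ on the line fixed by $g$ and as $\lambda^{-1}\neq\lambda$ on the quotient. Also $C_V(t)=V_0$. This gives (i)--(iii). In (iv), $\dim V_1=2$ and $g$ centralizes $V_0$, and the claim follows.
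\end{proof}

\subsection{Groups with a strongly $p$-embedded subgroup}
A proper subgroup $H$ of a finite group $\Gamma$ is \emph{strongly $p$-embedded} if $p$ divides $|H|$ but does not divide $|H\cap H^\alpha|$ for any $\alpha\in\Gamma\setminus H$. Then $O_p(\Gamma)=1$, and $H$ contains every $p$-subgroup which meets it non-trivially, together with the normalizer of that subgroup. Every proper subgroup containing $H$ is again strongly $p$-embedded. By the stable elements theorem \cite[Theorem III.10.3]{Br}, restriction from $\Gamma$ to $H$ is an isomorphism on cohomology in positive degrees, for every $\KK\Gamma$-module.

\begin{lemma}\label{transv}
Suppose that $V$ is a $\GF(p)$-space of dimension at least $3$ and $\Gamma\le\GL(V)$ has a strongly $p$-embedded subgroup. For a line $L\le V$, let $T_L$ be the group of all elements of $\GL(V)$ centralizing $L$ and $V/L$. Then $T_L\not\le\Gamma$.
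\end{lemma}

\begin{proof}
Otherwise $T_L$ lies in a strongly $p$-embedded subgroup $H$. Since $O_p(\Gamma)=1$, the stabilizer of $L$ in $\Gamma$ is proper. A group is not the union of two proper subgroups, so there is $\alpha\in\Gamma\setminus H$ with $L\alpha\ne L$. Choose non-trivial $s\in T_L$ and $s'\in T_{L\alpha}$ which centralize $L+L\alpha$. They commute, so $s'\in H\cap H^\alpha$, a contradiction.
\end{proof}

The next proof uses the standard obstruction theory for deformations of representations; compare \cite{BC}.

\begin{lemma}\label{rigid}
Suppose that $H=\langle g\rangle\rtimes H_1$ is strongly $p$-embedded in $\Gamma$, where $g$ has order $p$. If $\rho:\Gamma\to\GL_d(\KK)$ is irreducible and $\rho(g)$ lies in the $\KK$-span of $\rho(H_1)$, then $\rho(g)=1$.
\end{lemma}

\begin{proof}
Truncate the series $\log$ and $\exp$ after degree $p-1$, and put $\nu=\log\rho(g)$. Since $\nu^p=0$, the formula
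\[\sigma(g^ih)=\exp\bigl(i(1+\epsilon)\nu\bigr)\rho(h)\qquad(h\in H_1)\]
defines a representation of $H$ over $\KK[[\epsilon]]$ which lifts $\rho|_H$.

We extend $\sigma$ to a lift of $\rho$ on $\Gamma$. Suppose this has been done modulo $\epsilon^r$. The obstruction to lifting modulo $\epsilon^{r+1}$ lies in $\mathrm H^2(\Gamma,\mathrm{End}(\KK^d))$. It vanishes on $H$, so it vanishes. On $H$, a lift differs from $\sigma$ by a $1$-cocycle. This cocycle extends to $\Gamma$, since both cohomology classes and coboundaries do, and so the lift can be corrected to agree with $\sigma$. In the limit we obtain $\sigma:\Gamma\to\GL_d(\KK[[\epsilon]])$.

The eigenvalues of $\sigma(\alpha)$, for $\alpha\in\Gamma$, are roots of unity. They therefore lie in $\KK$ and equal those of $\rho(\alpha)$. As $\rho$ is absolutely irreducible, the Brauer--Nesbitt Theorem shows that $\sigma$ and $\rho$ are equivalent over $\KK((\epsilon))$. So the linear relation expressing $\rho(g)$ in terms of $\rho(H_1)$ holds for $\sigma$ too. But $\sigma$ and $\rho$ agree on $H_1$. Hence $\sigma(g)=\rho(g)$, and $\nu=0$.
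\end{proof}

\section{Maximal class $p$-groups}\label{s:maxclass}

In this section $p$ is odd and $S$ has maximal class and order $p^n\ge p^4$. The first lemma collects results of Blackburn \cite{Bl}; see \cite[Sections 3.1--3.3]{LGM}.

\begin{lemma}\label{black}
\begin{enumerate}
\item A proper normal subgroup of $S$ is either maximal or some $\gamma_i$. We have $|\gamma_i:\gamma_{i+1}|=p$ for $1\le i<n$, $[\gamma_i,\gamma_j]\le\gamma_{i+j}$ and $Q'\le\gamma_4$.
\item If $S$ is not exceptional, then $[\gamma_i,\gamma_j]\le\gamma_{i+j+1}$ for all $i,j\ge1$.
\item If $S$ is exceptional, then $n$ is even and $6\le n\le p+1$. No proper quotient of $S$ is exceptional.
\item If $n\le p+1$, then $\gamma_2$ has exponent $p$. If $n>p+1$ and $u\in\gamma_i\setminus\gamma_{i+1}$, then $u^p\in\gamma_{i+p-1}\setminus\gamma_{i+p}$ when $1\le i\le n-p$, and $u^p=1$ when $i>n-p$.
\end{enumerate}
\end{lemma}

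In particular $Z_2$ is elementary abelian, $[Q,Z_3]\le Z_1$ when $n\geq 5$, and $\Omega$ has order at most $p^p$ and contains every element of order $p$ in $Q$. An elementary abelian section $\gamma_i/\gamma_j$ has dimension at most $p$, and at most $p-1$ if $Q$ is non-abelian.

\begin{lemma}\label{uniserial}
\begin{enumerate}
\item Let $x\in S\setminus Q$ and $u\in\gamma_i\setminus\gamma_{i+1}$. If $i\le n-3$, or if $i=n-2$ and $x\notin R$, then $[u,x]\in\gamma_{i+1}\setminus\gamma_{i+2}$.
\item If $S$ is exceptional, then $Z(Q)=Z_1$ and $[\gamma_i,\gamma_{n-1-i}]=Z_1$ for $1\le i\le n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le n-3$, $Q$ centralizes $\gamma_i/\gamma_{i+2}$ by Lemma~\ref{black}, whereas $S=\langle x\rangle Q$ does not. With the definition of $R$, this gives (i). In (ii) we have $[Q,Z_2]\ne1$, which gives $Z(Q)=Z_1$ and the case $i=1$. For $i\le n-3$ we have $[\gamma_i,\gamma_{n-2-i},S]\le[Z_1,S]=1$. So, by the Three Subgroups Lemma, $[\gamma_i,\gamma_{n-1-i}]\ne1$ implies $[\gamma_{i+1},\gamma_{n-2-i}]\ne1$.
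\end{proof}

\begin{lemma}\label{W}
Suppose that $S$ is exceptional and put $W=\gamma_{n/2}$. Then $W$ is abelian. If $W\le E\le Q$, then $W$ or $Z_1$ is characteristic in $E$.
\end{lemma}

\begin{proof}
We have $W'\le\gamma_n=1$. By Lemma~\ref{uniserial}(ii), $Z_1\le[u,W]$ for every $u\in Q\setminus W$. Let $\alpha\in\Aut(E)$ with $W\alpha\ne W$, and take $i$ maximal with $W\alpha\le\gamma_i$. Then $i<n/2$, so an element $v\in\gamma_{n-1-i}\setminus\gamma_{n-i}$ lies in $W$, and $[v,W\alpha]=Z_1$. Hence $[v\alpha^{-1},W]=Z_1\alpha^{-1}\neq 1$. Thus $v\alpha^{-1}\notin W$, and so $Z_1\alpha^{-1}=Z_1$. This shows that $\Aut(E)$ is the union of the stabilizers of $W$ and $Z_1$, so it equals one of them.
\end{proof}

\subsection{Automorphisms of $p'$-order}
For a $p'$-automorphism $t$ of $S$, we write $a$ for its eigenvalue on $S/Q$ and $w_i$ for its eigenvalue on $\gamma_i/\gamma_{i+1}$. The \emph{eigenvalues of $t$ on} a $t$-invariant subgroup $D\le Q$ are those on the factors of any $t$-invariant series of $D$ with elementary abelian factors. They are the $w_i$ for which $D\cap\gamma_i\ne D\cap\gamma_{i+1}$.

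\begin{lemma}\label{weights}
\begin{enumerate}
\item We have $w_{i+1}=aw_i$ for $i\le n-3$, and also for $i=n-2$ if $S$ is not exceptional. If $S$ is exceptional, then $w_{n-1}=w_1^2a^{n-3}$, which is a square only if $a$ is.
\item Suppose that $Q$ is neither abelian nor extraspecial. Then $w_1=a^{c+1}$ for some integer $c$, with $1\le c\le p-4$ if $S$ is exceptional. In particular, every $p'$-subgroup of $\Aut(S)$ acts faithfully on $S/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by applying $t$ to the commutators in Lemma~\ref{uniserial}. In (ii), if $S$ is exceptional we first replace it by $S/Z_1$; the image of $Q$ is still non-abelian. Let $c\ge1$ be maximal such that $[\gamma_i,\gamma_j]\le\gamma_{i+j+c}$ for all $i,j$. For some $i<j$, commutation maps $\gamma_i/\gamma_{i+1}\times\gamma_j/\gamma_{j+1}$ non-trivially to $\gamma_{i+j+c}/\gamma_{i+j+c+1}$. Then $w_iw_j=w_{i+j+c}$, that is, $w_1=a^{c+1}$. In the exceptional case $3+c\le n-2\le p-1$. Finally, if $a=1$, then $w_1=1$, so $t$ centralizes $S/\Phi(S)$ and $t=1$.
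\end{proof}

\subsection{Quadratic action}

\begin{lemma}\label{juhasz}
Let $3\le m<n$, and let $V=\gamma_i/\gamma_j$ be an elementary abelian section centralized by $\gamma_m$. Then $[V,\gamma_{m-1},\gamma_{m-1}]=1$.
\end{lemma}

\begin{proof}
Take $x\in S\setminus(Q\cup R)$ and $y\in\gamma_{m-2}\setminus\gamma_{m-1}$. Then $g=[x,y]$ generates $\gamma_{m-1}$ modulo $\gamma_m$. As operators on $V$, both $x$ and $y$ commute with $g$. By Lemma~\ref{uniserial}(i), $\xi=x-1$ is a single nilpotent Jordan block, so $g=1+f(\xi)$ for a polynomial $f$. We may assume that the lowest term of $f$ has degree $e$ with $1\le e<\dim V\le p$. Conjugation by $y$ fixes $f(\xi)$ and sends $\xi$ to $\xi+xf(\xi)$. Thus, in $\GF(p)[\xi]$,
\[0=f(\xi+xf(\xi))-f(\xi)\equiv xf'(\xi)f(\xi)\pmod{\xi^{2e}}.\]
Since $p\nmid e$, the right side is a unit times $\xi^{2e-1}$. Hence $\xi^{2e-1}=0$ and $(g-1)^2=0$.
\end{proof}

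\section{Representations of groups with a Sylow $p$-subgroup of order $p$}\label{s:reps}

We need the following case of \cite[Theorem 1]{Fe}, which does not depend on the classification of the finite simple groups.

\begin{theorem}[Feit]\label{feit}
Let $L\not\cong\PSL_2(p)$ be a non-abelian simple group with Sylow $p$-subgroups of order $p$. Then every faithful indecomposable $\GF(p)L$-module has dimension at least $\frac23(p-1)$.
\end{theorem}

We also use the standard description of the irreducible $\GF(p)\PSL_2(p)$-modules \cite{Al}. Such a module $V$ is absolutely irreducible and self-dual, has odd dimension $d\le p$, and is uniserial for a Sylow $p$-subgroup $U$. A complement to $U$ in its normalizer is cyclic of order $(p-1)/2$ and centralizes the middle $U$-composition factor of $V$. If $2d-1\le p$, then $V\otimes V$ is a direct sum of pairwise non-isomorphic irreducible modules, by the Clebsch--Gordan formula.

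\begin{lemma}\label{fixed}
Let $U$ be a Sylow $p$-subgroup of order $p$ in a finite group $\Gamma$, and let $V$ be a $\GF(p)\Gamma$-module of dimension less than $p$. Then $C_V(N_\Gamma(U))=C_V(\Gamma)$.
\end{lemma}

\begin{proof}
Let $N=N_\Gamma(U)$ and $v\in C_V(N)$. The sum of the vectors $v\alpha$ over the cosets $N\alpha$ is fixed by $\Gamma$. Now $U$ permutes the cosets other than $N$ freely, and $\sum_{u\in U}u$ annihilates $V$ because $\dim V<p$. So the sum is $v$.
\end{proof}

\section{Background on fusion systems}\label{s:fusion}

Our reference is \cite[Part I]{AKO}. Let $\F$ be a saturated fusion system on a $p$-group $S$. A subgroup $E<S$ is \emph{$\F$-essential} if it is $\F$-centric and fully $\F$-normalized, and $\Out_\F(E)$ has a strongly $p$-embedded subgroup. The Alperin--Goldschmidt Theorem \cite[Theorem I.3.5]{AKO} says that every morphism is a composite of restrictions of $\F$-automorphisms of members of $\E_\F\cup\{S\}$. A subgroup is normal in $\F$ if it lies in each $E\in\E_\F\cup\{S\}$ and is $\Aut_\F(E)$-invariant \cite[Proposition I.4.5]{AKO}. The subgroups $[E,\Aut_\F(E)]$ for these $E$ generate $\foc(\F)$, and $\F=O^p(\F)$ if and only if $\foc(\F)=S$ \cite[Corollary I.7.5]{AKO}.

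Let $H_\F(E)$ be the group generated by those $\F$-automorphisms of $E$ which extend in $\F$ to a larger subgroup.

\begin{lemma}\label{ess}
Suppose that $p$ is odd, $E\in\E_\F$ and $A=\Aut_\F(E)$.
\begin{enumerate}
\item No element of $N_S(E)\setminus E$ centralizes $\Omega_1(E)$, or centralizes all the factors of an $A$-invariant series of $E$. In particular, if $E$ is abelian of order at most $p^3$, then it is elementary abelian.
\item $\Out_\F(E)$ acts faithfully on $E/\Phi(E)$, and contains $\SL_2(p)$ if $|E/\Phi(E)|=p^2$.
\item $H_\F(E)$ contains $N_A(\Aut_S(E))$, and $H_\F(E)/\Inn(E)$ is strongly $p$-embedded in $\Out_\F(E)$.
\item If $E$ is maximal in $\E_\F$ under inclusion, then every element of $H_\F(E)$ extends to an element of $\Aut_\F(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $O_p(A)=\Inn(E)$, parts (i) and (ii) follow from coprime action \cite[Theorems 5.1.4, 5.3.2 and 5.3.10]{Gor}. Part (iii) is the extension axiom together with \cite[Proposition I.3.3]{AKO}. Part (iv) follows from the Alperin--Goldschmidt Theorem, since $\Aut_\F(S)$ permutes $\E_\F$.
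\end{proof}

When a $p'$-automorphism extends, we always choose an extension of $p'$-order and denote it by the same letter.

\begin{lemma}\label{torus}
Suppose that $p\ge5$, $E\in\E_\F$, $A=\Aut_\F(E)$ and $H_\F(E)\le H_1<A$. Let $V$ be a $\GF(p)A$-module and let $g\in N_S(E)\setminus E$ satisfy $[V,g,g]=0$. Then there is a $p'$-element $t\in H_\F(E)$ which satisfies Lemma~\ref{dickson}\textup{(i), (ii)} and \textup{(iv)}, and for which $C_A(C_V(t))\not\le H_1$. If $C_A(V)$ is a $p$-group, then $\lambda$ is an eigenvalue of $t$ on $V$.
\end{lemma}

\begin{proof}
Identify $g$ with its image in $A$. Take $\alpha\in A\setminus H_1$ and apply Lemma~\ref{dickson} to $X=\langle g,g^\alpha\rangle$. A Sylow $p$-subgroup $P$ of $X$ containing $g$ lies in $H_\F(E)$, as does its normalizer, so $t\in H_\F(E)$. Since $H_1/\Inn(E)$ is strongly $p$-embedded, $g^\alpha\notin H_1$. As $X=O^p(X)P$, we get $O^p(X)\not\le H_1$, and $O^p(X)$ centralizes $C_V(t)$. If $C_A(V)$ is a $p$-group, then it lies in $\Inn(E)\le H_1$, and so $C_V(t)\ne V$.
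\end{proof}

Unless we say otherwise, we apply this with $H_1=H_\F(E)$.

\section{Essential subgroups not contained in $\gamma_1(S)$}\label{s:outside}

The following is assumed in Sections~\ref{s:outside} to~\ref{s:nonexc}.

\begin{hypothesis}\label{hyp}
The prime $p$ is odd, $S$ has maximal class and order $p^n\ge p^4$, and $\F$ is a saturated fusion system on $S$.
\end{hypothesis}

\begin{lemma}\label{outside}
Let $E\in\E_\F$ with $E\not\le Q$. Then either $E$ is an $\F$-pearl and $E\not\le R$, or $S$ is exceptional, $n=6$, $E=R$ and $\Phi(R)=\gamma_3$.
\end{lemma}

\begin{proof}
Take $x\in E\setminus Q$. As $Z_1\le E$, Lemma~\ref{uniserial}(i) shows that $E\cap Q=\gamma_k$ for some $k\ge2$, and that $N_S(E)=\langle x\rangle\gamma_{k-1}$.

Suppose that $x\notin R$. Then the lower central series of $E$ continues $\gamma_{k+1},\gamma_{k+2},\dots$. If $k\le n-3$, then $\gamma_k=C_E(\gamma_{k+1}/\gamma_{k+3})$ is also characteristic in $E$. So $E$ has a characteristic series with factors of order $p$, contrary to Lemma~\ref{ess}(i). Hence $|E|=p^2$ or $E$ is non-abelian of order $p^3$. For the same reason $E$ has exponent $p$, so it is a pearl.

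Now suppose that $x\in R$. Then $S$ is exceptional and $Z_2\le E\le R$. Assume first that $k\le n-4$. Then $Z(E)=Z_2$, and $\gamma_{k+1},\dots,\gamma_{n-2}$ are characteristic in $E$. Unless $(k,n)=(2,6)$, so is $\gamma_k$: it equals $C_E(\gamma_{k+1}/\gamma_{k+3})$ if $k\le n-5$, and $C_E(\gamma_{k+1})$ if $k=n-4>2$. If $k>2$, then $N_S(E)\le R$ centralizes $Z_2$, and if $k=2$, then $Z_1=[\gamma_2,\gamma_{n-3}]$ is characteristic in $E$. Both contradict Lemma~\ref{ess}(i). Thus $n=6$ and $E=R$. Since $R'\ge[\gamma_2,\gamma_3]=Z_1$, we have $R'=\gamma_3=\Phi(R)$.

It remains to exclude $k\in\{n-3,n-2\}$. Choose such an $E$ of largest order. We claim that it is maximal in $\E_\F$. Otherwise $R\in\E_\F$ and $n=6$, and Lemma~\ref{ess}(ii) gives an $\Aut_\F(R)$-conjugate $D$ of $E$ with $Z_2<D\le\gamma_2$. As $Q'\le Z_2$, $D$ is normal in $Q$, and it is normal in $S$ if $D=\gamma_2$. So $|N_S(D):D|\ge p^2$, although $E$ is fully normalized and $|N_S(E):E|=p$. This proves the claim.

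Let $g\in\gamma_{k-1}\setminus\gamma_k$. Put $V=E$ if $k=n-2$, and $V=E/Z_2\oplus Z_2$ if $k=n-3$. In both cases $g$ acts on $V$ as a transvection, $V/C_V(g)\cong S/Q$, and $Z_1$ embeds in $C_V(g)/[V,g]$. Lemmas~\ref{torus} and~\ref{ess}(iv) give $t\in\Aut_\F(S)$ with $a=\lambda^{-1}$ and $w_{n-1}=1$. This contradicts Lemma~\ref{weights}(i).
\end{proof}

\begin{lemma}\label{pearl}
Let $P\not\le Q$ be an $\F$-pearl. Then some $p'$-element $t\in\Aut_\F(S)$ normalizes $P$, induces an element of $\SL_2(p)$ on $P/\Phi(P)$, and has $a=\lambda$. We have $w_{n-1}=\lambda^{-1}$ if $P$ is abelian, and $w_{n-1}=1$ otherwise. If $S$ is exceptional, then $P$ is abelian and $Q$ is extraspecial.
\end{lemma}

\begin{proof}
An essential subgroup properly containing $P$ would be an extraspecial pearl, by Lemma~\ref{outside}. Then $P$ would be $\F$-conjugate to $Z_2$, which is not centric. So $P$ is maximal in $\E_\F$, and Lemma~\ref{ess}(ii)--(iv) provide $t$. The value of $w_{n-1}$ follows because the determinant is $1$.

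Suppose that $S$ is exceptional. Then $w_{n-1}\ne1$ by Lemma~\ref{weights}(i), so $P$ is abelian. As $t$ normalizes the three maximal subgroups $Q$, $R$ and $P\gamma_2$, it is scalar on $S/\gamma_2$, and so $w_1=\lambda$. If $Q$ were not extraspecial, Lemma~\ref{weights}(ii) would give $\lambda^c=1$ with $1\le c\le p-4$.
\end{proof}

\section{The structure of $\gamma_1(S)$ when it is $\F$-essential}\label{s:Qess}

Throughout this section we assume the following.

\begin{hypothesis}\label{hypQ}
Hypothesis~\ref{hyp} holds, $Q\in\E_\F$, and $Q$ is neither abelian nor extraspecial.
\end{hypothesis}

Put $G=\Out_\F(Q)$ and $U=\Out_S(Q)$, and let $T$ be a complement to $\Inn(S)$ in $\Aut_\F(S)$. By Lemmas~\ref{weights}(ii) and~\ref{ess}, we may write $N_G(U)=U\rtimes T$, and $C_G(U)=U$.

\begin{lemma}\label{simple}
There is a non-abelian simple normal subgroup $G_0$ of $G$ with $U\le G_0$, $C_G(G_0)=1$ and $T_0=T\cap G_0\ne1$. Moreover $p\ge5$.
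\end{lemma}

\begin{proof}
The group $G$ acts faithfully on $Q/\Phi(Q)$, which has dimension at most $p-1$. If $O_{p'}(G)\ne1$, then $O_{p'}(G)U$ is a Frobenius group, whose faithful $\GF(p)$-modules have dimension at least $p$ \cite[Theorem 15.16]{Is}. Hence $O_{p'}(G)=O_p(G)=1$. So a minimal normal subgroup $G_0$ is non-abelian simple and contains $U$, and $C_G(G_0)\le U$ is trivial. Burnside's normal complement theorem gives $T_0\ne1$. Finally $p\neq3$, since $\GL_2(3)$ is soluble.
\end{proof}

The $\Aut_\F(Q)$-invariant subgroups of $Q$ are among the $\gamma_i$, so they form a chain. We call the factors of this chain the \emph{chief factors}. A chief factor is \emph{small} if it has order $p$, and \emph{large} otherwise. Each is uniserial for $U$ and hence, by Clifford's Theorem, irreducible for $G_0$. The group $G_0$ centralizes the small factors and acts faithfully on the large ones. Put $\ov Q=Q/Z_1$ if $S$ is exceptional, and $\ov Q=Q$ otherwise.

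\begin{lemma}\label{factors}
\begin{enumerate}
\item Two consecutive chief factors of $\ov Q$ are not both small.
\item If $G_0\cong\PSL_2(p)$, then the dimensions of two consecutive chief factors of $\ov Q$ add up to $p-1$.
\item If $\Omega$ has two large chief factors, then $G_0\cong\PSL_2(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{weights} to a generator of $T_0$. As $a\ne1$, consecutive $w_i$ differ, and (i) follows. In (ii), $a$ has order $(p-1)/2$, and $w_i=1$ in the middle of each factor. If the dimensions are $d$ and $d'$, then these middle positions are $(d+d')/2$ apart. So $p-1$ divides $d+d'$, and $d,d'\le p-2$ gives (ii). Part (iii) follows from Theorem~\ref{feit}, because $\frac43(p-1)>p$.
\end{proof}

\begin{prop}\label{Qstructure}
The group $S$ is not exceptional, $|\Omega|=p^{p-1}$, and $\Omega$ has at most two chief factors. If $\Omega\not\le Z(Q)$, then $\Omega$ has two large chief factors, $G_0\cong\PSL_2(p)$, and $Z(Q)=[\Omega,Q]$ has order at least $p^3$.
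\end{prop}

\begin{proof}
Suppose first that $n\le p+1$. Both $Z(\ov Q)$ and $\ov Q/Z(\ov Q)$ have order at least $p^2$, so by Lemma~\ref{factors} each has a large chief factor and $G_0\cong\PSL_2(p)$. As $|\ov Q|\le p^p$, Lemma~\ref{factors}(ii) allows more than two chief factors only if their dimensions are $1,p-2,1$, and then only one is large. So $\ov Q$ has exactly two chief factors and order $p^{p-1}$.

Assume that $S$ is exceptional. Then the two factors are $Y=Q/Q'$ and $Q'/Z_1$, and $[Q',Q]=Z_1$ because $Z(Q)=Z_1$. Commutation makes the two factors dual, so $\dim Y=(p-1)/2$. The map $f(u,v,w)=[u,v,w]\in Z_1$ is a non-zero $G_0$-invariant trilinear form on $Y$. Since $Y\otimes Y$ is semisimple and multiplicity free, such a form is unique up to a scalar. Permuting the arguments therefore multiplies $f$ by a linear character of $\mathrm{Sym}(3)$, and so cyclic permutations fix $f$. The Hall--Witt identity now gives $3f=0$, a contradiction. Thus $S$ is not exceptional.

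Now suppose that $n>p+1$, so that $S$ is not exceptional and $|\Omega|=p^{p-1}$. If $\Omega$ has more than two chief factors, then Lemma~\ref{factors} forces their dimensions to be $1,p-3,1$. Then $Z_1$ is $\Aut_\F(Q)$-invariant, and hence so is $\gamma_{n-p}=\{u\in Q\mid u^p\in Z_1\}$. The small factor $\gamma_{n-p}/\Omega$ lies directly above another small factor, a contradiction.

Finally, let $\Omega\not\le Z(Q)$. Then $Z(Q)$ and $[\Omega,Q]$ are proper non-trivial invariant subgroups of $\Omega$, so they are equal. By Lemma~\ref{black}(ii), the first has order at least $p^2$ and the second has index at least $p^2$. So both factors are large, $G_0\cong\PSL_2(p)$, and $Z(Q)$ has odd dimension.
\end{proof}

\section{Locating the $\F$-essential subgroups: the proof of Theorem~\ref{B}}\label{s:locate}

Our aim in this section is the following.

\begin{prop}\label{none}
Under Hypothesis~\ref{hyp}, no $\F$-essential subgroup is properly contained in $Q$.
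\end{prop}

Until its proof is complete, we assume the contrary.

\begin{hypothesis}\label{hypE}
Hypothesis~\ref{hyp} holds, and $E$ has largest order among the $\F$-essential subgroups properly contained in $Q$.
\end{hypothesis}

Put $A=\Aut_\F(E)$ and $H=H_\F(E)$. Let $M=\gamma_m$ be the largest normal subgroup of $S$ contained in $E$. Let $K=\gamma_k$, possibly trivial, be the largest such subgroup which is also $A$-invariant.

\begin{lemma}\label{first}
\begin{enumerate}
\item $|E|\ge p^3$, $\Omega\not\le Z(Q)$ and $p\ge5$.
\item If $E$ is elementary abelian, $B\le Q$ and $[E,B]\le Z_1$, then $|B:B\cap E|<|E:Z_1|$.
\item $Q$ is neither abelian nor extraspecial. If $S$ is exceptional, then $E\ne Z_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in Q$ we have $|C_Q(u)|\ge|Q:Q'|\ge p^3$. As $E$ is centric, this gives $|E|\ge p^3$. If $\Omega\le Z(Q)$, then $N_Q(E)$ centralizes $\Omega_1(E)$, contrary to Lemma~\ref{ess}(i). So $Q$ is non-abelian and $n\ge5$. If $p=3$, it follows that $\Omega=Z_2\le Z(Q)$, which we have just excluded. This proves (i). Part (ii) is Lemma~\ref{transv}, since $C_B(E)=B\cap E$.

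If $Q$ is extraspecial, then $Q$ centralizes $E/Z_1$ and $Z_1$, so $Z_1$ is not $A$-invariant. Hence $\Phi(E)=1$ and $E$ is a maximal abelian subgroup of $Q$. If $S$ is exceptional and $E=Z_3$, then $n=6$ because $\gamma_{n/2}$ is abelian, and $E$ has exponent $p$. In both cases $|Q:E|=|E:Z_1|$, which contradicts (ii).
\end{proof}

\begin{lemma}\label{extend}
Every element of $H$ extends to an element of $\Aut_\F(Q)$.
\end{lemma}

\begin{proof}
Let $\alpha\in A$ extend to a larger subgroup. By the Alperin--Goldschmidt Theorem, $\alpha$ is a composite $E=E_0\to E_1\to\dots\to E_r=E$, in which each map is the restriction of an $\F$-automorphism of a member of $\E_\F\cup\{S\}$ of order greater than $|E|\ge p^3$. By Lemma~\ref{outside} and the choice of $E$, that member is $Q$, $R$ or $S$. We may therefore assume that $S$ is exceptional, $n=6$ and $R\in\E_\F$.

Cut the chain at each $E_i$ which lies in $Q$. Only an automorphism of $R$ can move a subgroup out of $Q$, so each piece is the restriction of an $\F$-automorphism of $Q$ or of $R$. Suppose that $\beta\in\Aut_\F(R)$ maps $E_i$ to $E_j$, both lying in $Q\cap R=\gamma_2$. As $E\ne Z_3$ is fully normalized, neither is equal to $Z_3=\Phi(R)$. Hence $\gamma_2=E_i\Phi(R)=E_j\Phi(R)$ is $\beta$-invariant. The image of $\beta$ in $\Out_\F(R)\le\GL_2(p)$ therefore normalizes $\Out_S(R)$. So $\beta$ extends to $S$, and this extension restricts to $Q$.
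\end{proof}

\begin{lemma}\label{notQ}
The group $Q$ is not $\F$-essential. Consequently every element of $H$ extends to an element of $\Aut_\F(S)$.
\end{lemma}

\begin{proof}
Suppose that $Q\in\E_\F$. By Lemma~\ref{simple} and Proposition~\ref{Qstructure}, $G=\Out_\F(Q)$ lies between $\PSL_2(p)$ and $\PGL_2(p)$, $|\Omega|=p^{p-1}$, and $Z(Q)=[\Omega,Q]$ has order at least $p^3$. The subgroup $D=E\cap\Omega$ is $E$ or $\Omega_1(E)$, so it is $A$-invariant and $C_A(D)$ is a $p$-group. Let $g\in N_Q(E)\setminus E$. Then $[D,g]\ne1=[D,g,g]$. In particular $D>Z(Q)$ and $|D|\ge p^4$.

Apply Lemma~\ref{torus} to the direct sum of the factors of the Frattini series of $D$. We obtain $t\in H$ of order divisible by $p-1$ with at most three distinct eigenvalues on $D$. Extend $t$ to $Q$. An element of $\PGL_2(p)$ of order divisible by $p-1$ normalizes a Sylow $p$-subgroup. So an $\Aut_\F(Q)$-conjugate of $t$ extends to $S$, and by Lemma~\ref{weights} its $p-1$ eigenvalues on $\Omega$ are distinct. Then $t$ has at least four distinct eigenvalues on $D$, a contradiction. The last statement follows from Lemma~\ref{extend} and the Alperin--Goldschmidt Theorem.
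\end{proof}

\begin{lemma}\label{notg2}
We have $E\ne\gamma_2$, and so $m\ge3$.
\end{lemma}

\begin{proof}
Suppose that $E=\gamma_2$. Put $\Gamma=\Out_\F(E)$, $\ov H=H/\Inn(E)$ and $V=E/\Phi(E)$. By Lemma~\ref{extend}, the subgroup $\langle g\rangle=\Out_Q(E)$ of order $p$ is normal in $\ov H$. The Sylow $p$-subgroup $\Out_S(E)\cong S/\gamma_2$ is elementary abelian, so Gasch\"utz's Theorem gives $\ov H=\langle g\rangle\rtimes H_1$. We may assume that $H_1$ contains the image of some $x\in S\setminus Q$.

If $S$ is exceptional, then $Z_1=[\gamma_2,\gamma_{n-3}]\le\Phi(E)$. So in all cases Lemma~\ref{uniserial}(i) shows that $x$ has a single Jordan block on $V$. As $g$ commutes with $x$, it acts on $V$ as a polynomial in $x$. By Lemma~\ref{rigid}, $g$ centralizes every $\Gamma$-composition factor of $V\otimes\KK$. Thus $g\in O_p(\Gamma)=1$, a contradiction.
\end{proof}

From now on fix $g\in\gamma_{m-1}\setminus M$. Then $[E,g]\le M$ and $g\in N_Q(E)\setminus E$.

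\begin{lemma}\label{allquad}
Suppose that $g$ acts quadratically on every factor of an $A$-invariant series of $E$ with elementary abelian factors. Then $S$ is not exceptional and $M\le Z_3$.
\end{lemma}

\begin{proof}
Lemmas~\ref{torus} and~\ref{notQ} give $t\in\Aut_\F(S)$ whose eigenvalues on $E$ lie in $\{1,\lambda,\lambda^{-1}\}$, with $\lambda$ and $\lambda^{-1}$ occurring equally often and at least once. By Lemma~\ref{weights}(ii), $a$ has order $p-1\ge4$. If $S$ is not exceptional, then any four consecutive $w_i$ are distinct, and so $|M|\le p^3$.

Assume that $S$ is exceptional. Then $w_1,\dots,w_{n-2}$ are distinct and $w_{n-1}\ne1$. So on $E$ the eigenvalue $1$ occurs at most once, and $\lambda$ and $\lambda^{-1}$ do not both occur twice. Hence $|E|=p^3$. The abelian group $Z_3$ is not contained in $E$ and centralizes $E/Z_1$ and $Z_1$. So $Z_1$ is not $A$-invariant, and $E$ is elementary abelian. By Lemma~\ref{first}(ii), $|Z_3:Z_3\cap E|=p$.

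An element $g'\in Z_3\setminus E$ now acts on $E$ as a transvection with $[E,g']=Z_1$ and $C_E(g')=Z_3\cap E$. Choose $t$ afresh by applying Lemma~\ref{torus} to $g'$ and $V=E$; again $a$ has order $p-1$. The eigenvalues of $t$ on $Z_1$, $(Z_3\cap E)/Z_1$ and $E/(Z_3\cap E)$ are $\lambda$, $1$ and $\lambda^{-1}$. Since $[E,Z_3]=Z_1$, its eigenvalue on $Z_3/(Z_3\cap E)$ is $\lambda^2$. Thus $\{w_{n-3},w_{n-2}\}=\{1,\lambda^2\}$, and $a$ is a square, a contradiction.
\end{proof}

\begin{lemma}\label{KM}
We have $K<M$, and $S/K$ is not exceptional.
\end{lemma}

\begin{proof}
Suppose that $K=M$. The element $g$ centralizes $E/M$, and by Lemma~\ref{juhasz} it acts quadratically on each factor of the lower exponent-$p$ central series of $M$. By Lemma~\ref{allquad}, $S$ is not exceptional and $[M,g]\le[Z_3,\gamma_2]=1$. This contradicts Lemma~\ref{ess}(i). So $K<M$, and $|S/K|\ge p^4$.

If $S/K$ is exceptional, then $K=1$, and Lemma~\ref{W} gives $\gamma_{n/2}\not\le E$. Then $\gamma_{m-1}\le\gamma_{n/2}$ is abelian and $[E,g,g]=1$, contrary to Lemma~\ref{allquad}.
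\end{proof}

\begin{proof}[Proof of Proposition~\ref{none}]
Use bars for images in $S/K$, and consider the $A$-module $V=\Omega_1(Z(\ov E))$. The normal subgroup $C_{\ov S}(\ov M)$ either contains $\ov g$ or lies in $\ov M$. In the first case $[V,g,g]\le[\ov M,g]=1$. In the second case $V\le\Omega_1(Z(\ov M))$, and $[V,g,g]=1$ by Lemma~\ref{juhasz}.

As $K<M$, we have $\ov{\gamma}_{k-1}\le V$. Put $H_1=N_A(\gamma_{k-1})$. Then $H\le H_1<A$, by Lemma~\ref{notQ} and the choice of $K$. Take $t$ as in Lemma~\ref{torus} and extend it to $S$. Since $C_A(C_V(t))\not\le H_1$, $t$ does not centralize $\ov\gamma_{k-1}$. But $g$ does centralize it, so $w_{k-1}=\lambda$.

Now $\lambda^{-1}$ is also an eigenvalue on $V$, so $g$ does not centralize $V$. As $\ov S$ is not exceptional, $\ov\gamma_{k-2}\le Z(\ov Q)$. Hence $g\notin\gamma_{k-2}$, which gives $\gamma_{k-2}\le M$ and $\ov\gamma_{k-2}\le C_V(g)$. Thus $w_{k-2}\in\{1,\lambda\}$. By Lemma~\ref{weights}, $w_{k-1}=aw_{k-2}$ with $a\ne1$. Therefore $w_{k-2}=1$, $a=\lambda$ and
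\[w_{k-j}=\lambda^{2-j}\qquad(1\le j<k).\]

The group $V$ lies in $\Omega(\ov S)$, which involves only the indices $j\le p$. Among these, the eigenvalue $1$ occurs only for $j=2$, and $\lambda^{-1}$ only for $j=3$. Since $\lambda$ occurs on $V$ as often as $\lambda^{-1}$, the indices involved in $V$ are exactly $j=1,2,3$. Hence $V=\ov\gamma_{k-3}$. So $\gamma_{k-3}$ is an $A$-invariant subgroup of $E$, contrary to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $p=2$, then $S$ is dihedral, semidihedral or generalized quaternion, $Q$ is cyclic, and every essential subgroup is a pearl \cite[Example I.3.8]{AKO}. Let $p$ be odd. The first statement follows from Lemma~\ref{outside} and Proposition~\ref{none}. As $|Q:Q'|\ge p^3$, $Q$ is not a pearl, so no pearl lies in $Q$. Lemma~\ref{pearl} now gives the second statement.
\end{proof}

\section{The reduced fusion systems on non-exceptional maximal class groups}\label{s:nonexc}

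In this section we establish Theorem~\ref{A}(i), so we assume the following.

\begin{hypothesis}\label{hypR}
Hypothesis~\ref{hyp} holds, $\F$ is reduced, $S$ is not exceptional and $Q$ is non-abelian.
\end{hypothesis}

Since $Z_2\le Z(Q)$, the group $Q$ is not extraspecial. So Section~\ref{s:Qess} applies whenever $Q\in\E_\F$, and we then use its notation.

\begin{lemma}\label{red}
We have $\Pp(\F)=\Pp_a(\F)\ne\emptyset$ and $\Aut_\F(S)=\Inn(S)\langle t\rangle$, where $t$ has order $p-1$, $a=\lambda$ and $w_i=\lambda^{i-n}$ for all $i$. Moreover $w_1\ne1$.
\end{lemma}

\begin{proof}
As $Q$ is not normal in $\F$, Theorem~\ref{B} provides a pearl. Let $t$ be as in Lemma~\ref{pearl}. By Lemma~\ref{weights}(ii), $t$ has order $p-1$, its image generates $\Out_\F(S)$, and this image does not depend on the pearl. So the pearls are all abelian or all extraspecial. In the second case $\Aut_\F(S)$ centralizes $Z_1$, which is the centre of every pearl. If $Q\in\E_\F$, then $G$ also centralizes $Z_1$, by Lemma~\ref{fixed} applied to the lowest chief factor. Thus $Z_1$ is normal in $\F$, a contradiction. So the pearls are abelian, $w_{n-1}=\lambda^{-1}$ and $w_i=\lambda^{i-n}$.

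Suppose that $w_1=1$. Then $t$ normalizes exactly one maximal subgroup $S_0\ne Q$ of $S$. Every pearl lies in $S_0$, and $[S,\Aut_\F(S)]\le S_0$. If $Q\in\E_\F$, then Lemma~\ref{fixed}, applied to the dual of the top chief factor, gives $[Q,\Aut_\F(Q)]\le\gamma_2$. Hence $\foc(\F)\le S_0$, contrary to $\F=O^p(\F)$.
\end{proof}

\begin{lemma}\label{Qnot}
The group $Q$ is not $\F$-essential, and so $\E_\F=\Pp_a(\F)$.
\end{lemma}

\begin{proof}
Suppose that $Q\in\E_\F$, and take $T=\langle t\rangle$. Let $d$ be the dimension of the lowest chief factor. As $T_0\ne1$ acts faithfully on $Z_1$, we have $d>1$. If $G_0\cong\PSL_2(p)$, then $t^2$ centralizes the middle of this factor, so $\lambda^{d+1}=1$ and $d=p-2$. Otherwise $d\in\{p-2,p-1\}$, by Lemma~\ref{factors}(iii) and Proposition~\ref{Qstructure}. In either case $\Omega$ has only one large chief factor. Hence $\Omega\le Z(Q)$ and $n>p+1$.

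For $1\le i\le n-p+1$, Lemma~\ref{black}(iv) shows that $\gamma_{i+p-1}$ is generated by the $p$th powers in $\gamma_i$, and that $\gamma_i=\{u\in Q\mid u^p\in\gamma_{i+p-1}\}$. It follows that $\gamma_i$, for $1\le i\le n$, is $\Aut_\F(Q)$-invariant exactly when $i\equiv n$ or $n-d\pmod{p-1}$. Now $\gamma_1$ is invariant, and $n\not\equiv1$ because $w_1\neq1$. So $d=p-2$ and $n\equiv0\pmod{p-1}$. Thus $w_i=\lambda^i$, and $Q'=\gamma_k$ with $k\equiv0$ or $1\pmod{p-1}$.

Put $Y=Q/\Phi(Q)$, so that $\dim Y\le p-1$, and let $x\in S\setminus Q$. Commutation gives a non-zero $x$-invariant alternating form $\beta:Y\times Y\to\gamma_k/\gamma_{k+1}$. Its radical is $\gamma_{r+1}/\Phi(Q)$, where the rank $r$ is even and $2\le r\le p-1$. In $Q/\gamma_{r+1}$, the line $\gamma_r/\gamma_{r+1}$ is fixed by $x$, so it is orthogonal to $[Q/\gamma_{r+1},x]=\gamma_2/\gamma_{r+1}$. It therefore pairs non-trivially with $Q/\gamma_2$. This gives $w_k=w_1w_r$, that is, $k\equiv r+1\pmod{p-1}$. Hence $k$ is odd, $k\equiv1$ and $r=p-1$. So $\beta$ is non-degenerate and $\dim Y=p-1$.

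As $k\equiv1$, the chief factor at the top of $\gamma_k$ has dimension $p-2\ge3$. So $\gamma_k/\gamma_{k+2}$ is elementary abelian of order $p^2$, and it is centralized by $Q$ but not by $x$. In a suitable basis, the commutator map $Y\times Y\to\gamma_k/\gamma_{k+2}$ has bilinear coordinates $\beta$ and $\beta'$ with
\[\beta'(ux,vx)=\beta'(u,v)+\beta(u,v).\]
Write $\beta'(u,v)=\beta(u\phi,v)$ with $\phi\in\mathrm{End}(Y)$. Then $x\phi x^{-1}=\phi+1$. Taking traces gives $p-1=0$ in $\GF(p)$, a contradiction.
\end{proof}

\begin{lemma}\label{Fsimple}
The fusion system $\F$ is simple.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a normal subsystem on $S_0\ne1$, and let $P$ be the pearl used to define $t$. As $S_0$ is strongly closed, it contains $Z_1$, hence $P$, and hence $P\gamma_2$. If $S_0=S$, then $\mathcal N$ has index prime to $p$ in $\F$, and so $\mathcal N=\F$.

Suppose that $S_0=P\gamma_2$. The normal subgroup $\Aut_{\mathcal N}(P)$ of $\Aut_\F(P)$ contains $\Aut_S(P)$, so it contains $\SL_2(p)$ and in particular $t|_P$. By Lemma~\ref{Qnot}, every $\F$-automorphism of a subgroup $D$ of order greater than $p^2$ extends to $S$. So $\Aut_\F(D)$ has a normal Sylow $p$-subgroup, and $D$ is not $\mathcal N$-essential. Consequently $t|_P$ extends in $\mathcal N$ to $N_{S_0}(P)$ and then to $S_0$. It extends further to some $s\in\Aut_\F(S)$, and $s\in\Inn(S)t$. In $\Out_\F(S_0)$, the normal $p'$-subgroup $\Out_{\mathcal N}(S_0)$ commutes with the normal $p$-subgroup $\Out_S(S_0)\cong S/S_0$. Thus $s$ centralizes $S/S_0\cong Q/\gamma_2$, contrary to $w_1\ne1$.
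\end{proof}

\begin{lemma}\label{exotic}
The fusion system $\F$ is exotic.
\end{lemma}

\begin{proof}
Suppose that $\F=\F_S(\Gamma)$, where we may take $O_{p'}(\Gamma)=1$. By Lemma~\ref{Fsimple}, a minimal normal subgroup $L$ of $\Gamma$ contains $S$. As $|Z_1|=p$, $L$ is simple. The group $S$ is $2$-generated, has order at least $p^5$ and has no abelian maximal subgroup. It has no extraspecial normal subgroup of order at least $p^5$, since a normal subgroup of that order either has $Z_2$ in its centre or has maximal class. We now use the classification of the finite simple groups.

If $L$ is alternating, then $S\cong C_p\wr C_p$, which has an abelian maximal subgroup. If $L$ has Lie type in characteristic $p$, then $|S/\Phi(S)|=p^2$ and $|S|\ge p^5$ force $L\cong\G_2(p)$ \cite[Theorem 3.3.1]{GLS}. Then $|Z_1|=9$ if $p=3$, and $S$ has an extraspecial normal subgroup of order $p^5$ if $p\ge5$.

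Let $L$ have Lie type in another characteristic. By \cite[Theorem 4.10.2]{GLS}, $S$ splits over a non-trivial abelian normal subgroup, unless $p=3$ and $L\cong{}^3\mathrm D_4(q)$, when $S$ has an abelian subgroup of index $3$. A non-trivial normal subgroup with a complement is not contained in $\Phi(S)$. So $S$ again has an abelian maximal subgroup.

Finally let $L$ be sporadic; we use \cite[Tables 5.3 and 5.6.1]{GLS}. If $p=3$, then $S$ has rank $2$ by Lemmas~\ref{black}(iv) and~\ref{uniserial}(i), and this forces $|S|\le27$. If $p\ge5$, then $L$ is $\mathrm{Ly}$, $\mathrm{HN}$, $\mathrm B$ or the Monster, and $S$ has an extraspecial normal subgroup of order $5^5$, $5^7$ or $7^5$. Every case is contradictory.
\end{proof}

\section{The proof of Theorem~\ref{A}}\label{s:final}

We need two classifications which predate \cite{GP} and play the same role there as here.

\begin{theorem}[Craven, Oliver, Ruiz, Semeraro]\label{abelian}
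Let $\F$ be a reduced fusion system on a maximal class $p$-group $S$ of order at least $p^4$ with $Q$ abelian. If $p$ is odd, then $\F$ is one of the systems with $|Z(S)|=p$ listed in
\begin{enumerate}
\item \cite[Theorem 2.8]{Ol}, if $Q\notin\E_\F$;
\item \cite[Corollary 2.10 and Theorem 4.1]{COS}, if $Q\in\E_\F$ has exponent $p$; or
\item \cite[Theorem A]{OR}, if $Q\in\E_\F$ has exponent greater than $p$.
\end{enumerate}
If $p=2$, then $\F$ is one of the systems in \cite[Example I.3.8]{AKO}.
\end{theorem}

We quote the second in the form in which it is applied in \cite{GP}. Part (i) comes from \cite[Main Theorem and Theorem 2]{MM}, and part (ii) from \cite[Theorem 1.1 and Table 5.1]{PS}.

\begin{theorem}[Moragues Moncho, Parker, Semeraro]\label{extra}
Suppose that $p\ge5$, $S$ has maximal class and order at least $p^6$, and $Q$ is extraspecial. Let $\F$ be a saturated fusion system on $S$ with $O_p(\F)=1$.
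\begin{enumerate}
\item Either $S$ is isomorphic to a Sylow $p$-subgroup of $\G_2(p)$, or $p$, $S$ and $\F$ are as in Theorem~\ref{A}\textup{(ii)(d)}.
\item In the first case $\F$ is the fusion system of $\G_2(p)$; or $p=5$ and it is that of $\mathrm{Ly}$, $\mathrm{HN}$, $\Aut(\mathrm{HN})$ or $\mathrm B$; or $p=7$ and it is that of the Monster or one of $27$ exotic systems. The system of $\Aut(\mathrm{HN})$ is not reduced, and exactly $20$ of the exotic systems are reduced.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
If $Q$ is abelian, then $R=Q$, and $\E_\F\subseteq\Pp(\F)\cup\{Q\}$ by Theorem~\ref{B}. As $Q$ is not normal in $\F$, there is a pearl, and Theorem~\ref{abelian} gives (iii). So let $Q$ be non-abelian; then $p$ is odd. If $S$ is not exceptional, Lemmas~\ref{Qnot}, \ref{Fsimple} and~\ref{exotic} give (i).

Suppose that $S$ is exceptional, so that $p\ge5$ and $n\ge6$. If $Q$ is not extraspecial, then there are no pearls by Lemma~\ref{pearl}, and $Q\notin\E_\F$ by Proposition~\ref{Qstructure}. Theorem~\ref{B} then gives $\E_\F\subseteq\{R\}$, so $R$ is normal in $\F$, a contradiction. Hence $Q$ is extraspecial, and Theorem~\ref{extra} gives (ii).
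\end{proof}

\end{document}
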